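# Sharp truncations of singular integrals without ellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liaw and Treil proved that if a singular integral between two measures is bounded on functions with separated supports, then its smooth regularizations are uniformly bounded. For sharp truncations they needed an ellipticity hypothesis, and they suspected that the result fails for a single Riesz transform. We prove that it holds for every homogeneous kernel with real-analytic angular part, for all pairs of measures and all $1<p,q<\infty$. It fails for $C^\infty$ angular parts. For $p<q$ we characterize the $L^p(\mu)\to L^q(\nu)$ boundedness of the analytic kernels by explicit integral conditions and show that the integrals converge absolutely. The main tool is a uniform Noetherian property of analytic families.

## 1. Introduction

Let $\mu,\nu$ be Radon measures on $\mathbb R^N$, possibly with common atoms, and let $1<p,q<\infty$. A *test function* is a bounded Borel function with compact support. For a kernel $K$ with values in $\mathbb C^d$, put
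$$K[f,g]=\iint K(s,t)f(t)g(s)\,d\mu(t)\,d\nu(s).$$
Let $\|K\|_{p\to q}$ be the best constant in
$$|K[f,g]|\le C\|f\|_{L^p(\mu)}\|g\|_{L^{q'}(\nu)}$$
for test functions. This makes sense if $K$ is locally integrable, or if $K\ge0$ and we take $f,g\ge0$. The *restricted norm* $\mathcal N_{p,q}(K)$ is the best constant for test functions whose supports are at positive distance. It requires local integrability only off the diagonal.

Let $K_\varepsilon=K\mathbf 1_{\{|s-t|>\varepsilon\}}$, let $T_\varepsilon$ be the operator with kernel $K_\varepsilon$, and put $T^\sharp f=\sup_{\varepsilon>0}|T_\varepsilon f|$.

### Previous results

Liaw and Treil [LT] treat $p=q$ and measures without common atoms. They prove that $\mathcal N_{p,p}(K)<\infty$ implies uniform boundedness of the smooth regularizations of $K$. They obtain $\sup_\varepsilon\|K_\varepsilon\|_{p\to p}<\infty$ under a sectoriality hypothesis. They verify it for convolution kernels $A(|x|)\Omega(x/|x|)$, where $A\ge0$ and $\Omega\in H^k$, $k>N/2$, has **no zeros**. They leave two questions open.

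1. Does restricted boundedness of one coordinate Riesz kernel $x_k/|x|^{\alpha+1}$ imply uniform boundedness of its sharp truncations? They suspect not [LT, Remark 4.4].
2. Does restricted boundedness imply boundedness of $T^\sharp$? They suspect not [LT, §6].

Hytönen [H, §2] allowed common atoms for the Hilbert transform on $L^2$. In higher dimensions, independence of the truncation is known under Muckenhoupt conditions; see [LSSW, §3] for a recent version allowing common atoms. Such conditions are necessary under ellipticity or doubling assumptions; see [CM] and its references. They are not necessary for one Riesz transform: for $x_1/|x|^{\alpha+1}$, any two measures on $\{x_1=0\}$ give restricted norm zero. To my knowledge, question 1 has remained open.

For the positive kernels $|s-t|^{-\alpha}$ and $p<q$, the two-weight inequality is characterized by the tail conditions of Gabidzashvili and Kokilashvili; see [KK, SW].

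### New results

**Definition.** A kernel is *tame* if it vanishes on the diagonal and
$$K(s,t)=a(s,t)\,\Omega\Big(\frac{s-t}{|s-t|}\Big),\qquad s\ne t,$$
where the Borel functions $a>0$ and $\Omega:S^{N-1}\to\mathbb C^d$ satisfy the following conditions.

* There is $\Lambda$ such that $\Lambda^{-1}\le a(s',t')/a(s,t)\le\Lambda$ whenever $|s-s'|+|t-t'|\le|s-t|/2$.
* Each point of $S^{N-1}$ has an open neighbourhood $O$ with a real-analytic map $\Omega_O:O\to\mathbb C^d$ such that $|\Omega-\Omega_O|\le\frac12|\Omega_O|$ on $O$.

One may take $a=|s-t|^{-\alpha}$ with any real $\alpha$, and any real-analytic $\Omega$, whatever its zero set. This includes the individual Riesz transforms of all orders and the real and imaginary parts of the Cauchy and Beurling transforms. Continuous $\Omega$ without zeros are also allowed. For $N=2$, so are smooth $\Omega$ with zeros of finite order.

For test functions $f,g$, define
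$$\mathcal R(f,g)=\sup\big\{|K[\varphi,\psi]|:\ |\varphi|\le|f|,\ |\psi|\le|g|,\ \operatorname{dist}(\operatorname{supp}\varphi,\operatorname{supp}\psi)>0\big\}.$$
Clearly $\mathcal R(f,g)\le\mathcal N_{p,q}(K)\|f\|_p\|g\|_{q'}$.

**Theorem A.** *Let $K$ be tame. There is $C=C(N,\Omega,\Lambda)$ such that, for all $\mu,\nu$, all test functions $f,g$ and all $\varepsilon>0$,*
$$|K_\varepsilon[f,g]|+\iint_{\varepsilon\le|s-t|\le2\varepsilon}|K(s,t)f(t)g(s)|\,d\mu(t)\,d\nu(s)\le C\,\mathcal R(f,g).\tag{1}$$
*In particular, for all $1<p,q<\infty$,*
$$\mathcal N_{p,q}(K)\le\sup_{\varepsilon>0}\|K_\varepsilon\|_{p\to q}\le C\,\mathcal N_{p,q}(K).$$
*More generally, let $0<\varepsilon\le R$, and let $m(s,t)$ be Borel with $|m|\le1$, $m=0$ for $|s-t|<\varepsilon$, and $m=1$ for $|s-t|>R$. Then*
$$\|mK\|_{p\to q}\le C\big(1+\log(R/\varepsilon)\big)\mathcal N_{p,q}(K).$$

Thus the answer to question 1 is positive. Since (1) involves no norms, it applies equally to Lorentz, Orlicz and other lattice norms.

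For a closed ball $B=B(x,r)$, put $B^*=\{y:|y-x|\ge2r\}$. Define
$$\mathcal A=\sup_B\bigg(\int_{B^*}\Big(\int_B|K(s,t)|^{p'}d\mu(t)\Big)^{q/p'}d\nu(s)\bigg)^{1/q},$$
$$\mathcal A^*=\sup_B\bigg(\int_{B^*}\Big(\int_B|K(s,t)|^{q}d\nu(s)\Big)^{p'/q}d\mu(t)\bigg)^{1/p'}.$$

**Theorem B.** *Let $K$ be tame. For all $1<p,q<\infty$ we have $\mathcal A+\mathcal A^*\le C\mathcal N_{p,q}(K)$. If $p<q$, then*
$$\mathcal N_{p,q}(K)\approx\big\||K|\big\|_{p\to q}\approx\mathcal A+\mathcal A^*.$$
*The constants depend only on $N,\Omega,\Lambda,p,q$. Hence, for $p<q$, restricted boundedness implies that $T^\sharp:L^p(\mu)\to L^q(\nu)$ is bounded and that $\int K(s,t)f(t)\,d\mu(t)$ converges absolutely $\nu$-a.e. for every $f\in L^p(\mu)$.*

For the classical elliptic kernels, Theorem B essentially combines known facts. The new point is that $\Omega$ may vanish. The next theorem shows that the hypotheses matter.

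**Theorem C.**

(a) *Let $N\ge2$ and $\alpha\in\mathbb R$. There are an odd $\Omega_0\in C^\infty(S^{N-1})$ and measures $\mu,\nu$ without common atoms such that the convolution kernel $K$ given by $|x|^{-\alpha}\Omega_0(x/|x|)$ satisfies, for all $1<p<\infty$,*
$$\mathcal N_{p,p}(K)<\infty,\qquad\limsup_{\varepsilon\to0}\|K_\varepsilon\|_{p\to p}=\infty.$$
*If $N\ge3$, the same holds for the angular part $\theta_3+\tau\Omega_0(\theta)$ for every $\tau\ne0$. So it holds for arbitrarily small smooth perturbations of a Riesz kernel.*

(b) *For $K=1/(s-t)$ there are finite measures on $[0,1]$ without common atoms such that $\mathcal N_{2,2}(K)\le1$ but $T^\sharp\mathbf 1\notin L^2(\nu)$.*

Part (b) is a short observation about the Cantor example of Lacey, Sawyer and Uriarte-Tuero [LSU]; the measures are essentially theirs. For tame kernels, the answer to question 2 is therefore positive if $p<q$ and negative if $p=q=2$.

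Finally, we find the optimal replacement for the constant $2$ in [LT, Theorem 3.4].

**Proposition D.** *If $L\in L^1_{\rm loc}(\nu\times\mu)$ vanishes a.e. on the diagonal, then*
$$\|L\|_{p\to p}\le p^{1/p}(p')^{1/p'}\,\mathcal N_{p,p}(L).$$
*The constant is optimal.*

The diagonal condition is automatic if there are no common atoms. It also holds for kernels cut off near the diagonal. Together with [LT, Lemma 2.1], Proposition D therefore removes the hypothesis on atoms from the smooth regularization theorem [LT, Proposition 2.12], for arbitrary singular kernels.

The central step in Theorems A and B is Theorem 3.1. It says that, for an analytic kernel and *any* product measure, a fixed proportion of the absolute integral lies on one rectangle where there is no cancellation. Its constant comes from compactness and is not explicit.

## 2. Uniform finite generation in analytic families

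In this section, "ball" means an open ball centred at $0\in\mathbb C^n$, and $\|h\|_U=\sup_U|h|$. Let $Z$ be a compact subset of a complex Euclidean space. An *analytic family over $Z$ in $n$ variables* is a $\mathbb C^d$-valued map $F(z,t)$, holomorphic near $Z\times\{0\}$, with $t\in\mathbb C^n$. Its *members* are the functions $F_z=F(z,\cdot)$, $z\in Z$. We allow $n=0$.

**Theorem 2.1.** *For every analytic family $F$ there are constants $r,C$ and a ball $V$ with the following property. Let $f_i=w_iF_{z_i}$, $i\in I$, where $I$ is any index set, $z_i\in Z$, and $(w_i)$ is a bounded family of complex numbers. Then there are $J\subset I$ with $|J|\le r$ and holomorphic functions $c_{ij}$ on $V$ such that*
$$f_i=\sum_{j\in J}c_{ij}f_j\quad\text{on }V,\qquad\|c_{ij}\|_V\le C.$$

The point is that $r,C,V$ do not depend on the weights $w_i$ or on their bound.

The two lemmas below are familiar tools. The first goes back to Denef and van den Dries [DD]. For division with norm estimates in families, compare [BN].

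**Lemma 2.2.** *Let $G$ be a scalar analytic family over $Z$. There are finitely many scalar analytic families, none having an identically zero member, such that each $G_z$ is, near $0$, a constant multiple of one of their members.*

*Proof.* By compactness it suffices to treat $z$ in a small compact neighbourhood of a point $z_0$. Write $G=\sum_\beta a_\beta(z)t^\beta$. The ring of holomorphic germs at $z_0$ is Noetherian. Hence, for some $D$, the germs $a_\beta$ with $|\beta|\le D$ generate an ideal containing all the $a_\beta$.

In the local ring of germs at $(z_0,0)$, let $\mathfrak m$ be the maximal ideal. Let $\mathfrak a$ be the ideal generated by the germs $a_\beta t^\gamma$ with $|\beta|\le D$ and $|\gamma|=D+1$. Every term $a_\gamma t^\gamma$ with $|\gamma|>D$ lies in $\mathfrak a$. Thus $G-\sum_{|\beta|\le D}a_\beta t^\beta$ lies in $\mathfrak a+\mathfrak m^k$ for every $k$. By Krull's intersection theorem it lies in $\mathfrak a$. So near $(z_0,0)$,
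$$G(z,t)=\sum_{|\beta|\le D}a_\beta(z)\big(t^\beta+h_\beta(z,t)\big),$$
with $h_\beta$ holomorphic and $O(|t|^{D+1})$. Take the family
$$\widetilde G((v,z),t)=\sum_{|\beta|\le D}v_\beta\big(t^\beta+h_\beta(z,t)\big),\qquad|v|=1.$$
Each member has a nonzero Taylor polynomial of order $D$, and each $G_z$ is a multiple of a member. ∎

**Lemma 2.3.** *Let $G$ be a scalar analytic family in $n\ge1$ variables. For every sufficiently small ball $U$ there are a ball $V\subset U$, a constant $C$, and finitely many "charts" with properties* (a) *and* (b) *below. A chart consists of unitary coordinates $t=(t',t_n)$, an integer $e\ge0$, a compact parameter set $P$, and linear maps*
$$R_\xi h=\sum_{0\le l<e}\rho_l(h;\xi,t')\,t_n^l,\qquad\xi\in P,\quad h\in H^\infty(U).$$

(a) *If $\Delta\not\equiv0$ is a constant multiple of a member of $G$, there are a chart and $\xi\in P$ such that every $h\in H^\infty(U)$ can be written on $V$ as*
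$$h=Q\Delta+R_\xi h,\qquad Q\text{ holomorphic},\quad\|Q\|_V\le C\|h\|_U/\|\Delta\|_U.$$

(b) *Let $h(y,t)$ be bounded and holomorphic on $Y^+\times U$, where $Y^+$ is an open neighbourhood of a compact set $Y$. Then each $\rho_l(h_y;\xi,t')$ is an analytic family over $P\times Y$ in the $n-1$ variables $t'$.*

*Proof.* Take $U$ so small that the members of $G$, and of all the families $\widetilde G$ from Lemma 2.2, are holomorphic and uniformly bounded on $U$.

Fix one $\widetilde G$ and a parameter $\xi_0$. Choose unitary coordinates with $\widetilde G(\xi_0,0,t_n)\not\equiv0$. By the Weierstrass preparation theorem, $\widetilde G=uW$ near $(\xi_0,0)$. Here $u$ has no zeros, and $W(\xi,t',t_n)$ is a monic polynomial in $t_n$ with $W(\xi_0,0,t_n)=t_n^e$.

Choose first $\delta$ and then $\delta'$ small. We can arrange that the factorization holds near the compact set
$$\{|\xi-\xi_0|\le\delta',\ |t'|\le\delta',\ |t_n|\le\delta\},$$
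that $t\in U$ on this set, and that $W\neq0$ on its part where $|t_n|=\delta$. In the interior of this set, Cauchy's formula gives $h=\widetilde Q\,\widetilde G_\xi+R_\xi h$, where
$$\widetilde Q=\frac1{2\pi i\,u(\xi,t)}\oint_{|\zeta|=\delta}\frac{h(t',\zeta)}{W(\xi,t',\zeta)}\frac{d\zeta}{\zeta-t_n},$$
$$R_\xi h=\frac1{2\pi i}\oint_{|\zeta|=\delta}\frac{h(t',\zeta)}{W(\xi,t',\zeta)}\,\frac{W(\xi,t',\zeta)-W(\xi,t',t_n)}{\zeta-t_n}\,d\zeta.$$
Let $P=\{|\xi-\xi_0|\le\delta'/2\}$. The second formula shows that $R_\xi$ has the stated form and satisfies (b). The first gives $|\widetilde Q|\le C\|h\|_U$ for $\xi\in P$, $|t'|<\delta'$ and $|t_n|\le\delta/2$.

Finitely many such sets $P$ cover the parameter sets of all the $\widetilde G$. Choose one ball $V$ on which all the corresponding estimates hold.

In (a), we have $\Delta=\lambda\widetilde G_\xi$ on $U$ for some $\widetilde G$, $\xi$ and $\lambda\ne0$, by Lemma 2.2 and the identity theorem. Then $\|\Delta\|_U\le C|\lambda|$, so $Q=\widetilde Q/\lambda$ has the required bound. ∎

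*Proof of Theorem 2.1.* We use induction on $n$, for all $d$ and $Z$ simultaneously.

*Step 1: choices depending only on $F$.* For a nonempty set $A\subset\{1,\dots,d\}$ with $k$ elements, let $G^A(y_1,\dots,y_k;t)$ be the minor with rows $A$ and columns $F_{y_1}(t),\dots,F_{y_k}(t)$. It is a scalar analytic family over $Z^k$.

Suppose $n\ge1$. Fix a ball $U$ so small that Lemma 2.3 applies to every $G^A$, and $F$ is bounded and holomorphic on $Z^+\times U$ for some neighbourhood $Z^+$ of $Z$. For each $A$ and each chart of $G^A$, let $\Phi_{(\xi,y_1,\dots,y_k,z)}(t')$ be the vector of all coefficients of the $k$ polynomials
$$R_\xi\big[G^A(y_1,\dots,y_{l-1},z,y_{l+1},\dots,y_k;\cdot)\big],\qquad1\le l\le k.$$
(If $e=0$, put $\Phi=0$.) By Lemma 2.3(b), $\Phi$ is an analytic family over $P\times Z^{k+1}$ in $n-1$ variables. There are finitely many such families, so the induction hypothesis holds for all of them with common $r',C',V'$.

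If $n=0$, let $U=\{0\}$.

*Step 2: Cramer's rule.* Let $(f_i)$ be given, not all identically zero. Let $k$ be the largest size of a minor, formed from the columns $f_i$, that is not identically zero. Let $A$ be the row set of one such minor.

The minors with rows $A$ are uniformly bounded on $U$, because the weights are bounded. Choose one, $\Delta$, whose norm on $U$ is at least half the supremum of their norms. Let its columns be $f_{j_1},\dots,f_{j_k}$, and let $\Delta_{il}$ be obtained by replacing the $l$-th column with $f_i$.

Wherever $\Delta(t)\ne0$, the vector $f_i(t)$ lies in the span of the $f_{j_l}(t)$, by maximality of $k$. Cramer's rule and continuity give
$$\Delta f_i=\sum_{l=1}^k\Delta_{il}f_{j_l},\qquad\|\Delta_{il}\|_U\le2\|\Delta\|_U.\tag{2}$$
For $n=0$ this proves the theorem, with $r=d$ and $C=2$.

*Step 3: division.* Let $n\ge1$. Since $\Delta$ is a multiple of a member of $G^A$, Lemma 2.3(a) gives a chart and a parameter $\xi$ such that, for all $i$ and $l$,
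$$\Delta_{il}=Q_{il}\Delta+R_{il},\qquad R_{il}=R_\xi\Delta_{il},\qquad|Q_{il}|\le2C.$$
The coefficients of $R_{il}$ form the $l$-th block of the vector $w_i\Phi_{(\xi,z_{j_1},\dots,z_{j_k},z_i)}$, multiplied by $\prod_{l'\ne l}w_{j_{l'}}$. This last factor does not depend on $i$.

Apply the induction hypothesis to these vectors, indexed by $i\in I$. We obtain $J'\subset I$ with $|J'|\le r'$, and holomorphic $b_{ij}(t')$ bounded by $C'$ on $V'$, such that
$$R_{il}=\sum_{j\in J'}b_{ij}R_{jl}\qquad\text{for all }i,l.\tag{3}$$
All these identities hold on a ball depending only on $F$.

Put $\tilde f_i=f_i-\sum_lQ_{il}f_{j_l}$. By (2), $\Delta\tilde f_i=\sum_lR_{il}f_{j_l}$. By (3), it follows that $\Delta\tilde f_i=\Delta\sum_{j\in J'}b_{ij}\tilde f_j$. Cancelling $\Delta\not\equiv0$, we get
$$f_i=\sum_lQ_{il}f_{j_l}+\sum_{j\in J'}b_{ij}\Big(f_j-\sum_lQ_{jl}f_{j_l}\Big).$$
This uses at most $d+r'$ generators, and the coefficients are bounded in terms of $F$ only. ∎

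## 3. Analytic kernels have bounded cancellation

In this section, $X$ and $Y$ are compact subsets of real Euclidean spaces. The map $F(s,t)$ is $\mathbb C^d$-valued and real-analytic near $X\times Y$. The measures $\nu$ on $X$ and $\mu$ on $Y$ are arbitrary finite positive Borel measures.

**Theorem 3.1.** *There are $c,C>0$, depending only on $F,X,Y$, such that the following hold for all $\mu,\nu$.*

(a) *There are Borel sets $E\subset X$, $E'\subset Y$ and a unit vector $e\in\mathbb C^d$ such that*
$$\operatorname{Re}\langle F,e\rangle\ge\tfrac34|F|\ \text{ on }E\times E',\qquad\iint_{E\times E'}|F|\,d\mu\,d\nu\ge c\iint_{X\times Y}|F|\,d\mu\,d\nu.$$

(b) *For $1<p,q<\infty$,*
$$\Big(\int_X\|F(s,\cdot)\|_{L^{p'}(\mu)}^q\,d\nu(s)\Big)^{1/q}\le C\,\big\||F|\big\|_{p\to q}.$$

For $1\le u<\infty$ and $\delta>0$, put
$$b(s)=\|F(s,\cdot)\|_{L^u(\mu)},\qquad X_\delta=\{s\in X:b(s)\ge\delta\},\qquad f_s=F(s,\cdot)/b(s)\quad(s\in X_\delta).$$
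The function $b$ is continuous. The next lemma controls the normalized rows $f_s$ pointwise. It is related to the notion of bounded total sensitivity in [LS].

**Lemma 3.2.** *For each $\eta>0$ there is $M=M(F,X,Y,\eta)$ with the following property. For all $\mu,u,\delta$ there are a continuous $H\ge0$ on $Y$ with $\|H\|_{L^u(\mu)}\le\eta$, and at most $M$ points $s_k\in X_\delta$, such that the closed sets*
$$E_k=\{s\in X_\delta:\ |f_s-f_{s_k}|\le H\text{ on }Y\}$$
*cover $X_\delta$.*

*Proof.* Extend $F$ holomorphically to a complex neighbourhood of $X\times Y$. For $y\in Y$, apply Theorem 2.1 to the family $F(z,y+t)$ over $X$, obtaining $r_y,C_y,V_y$. Choose a finite set $Y_0\subset Y$ such that the sets $y+\frac12V_y$, $y\in Y_0$, cover $Y$. Put $r=1+\sum_{y\in Y_0}r_y$.

The weights $1/b(s)$ are bounded on $X_\delta$. So for each $y\in Y_0$ there is $J_y\subset X_\delta$ with $|J_y|\le r_y$ such that, for all $s\in X_\delta$,
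$$f_s=\sum_{j\in J_y}c^y_{sj}f_j\quad\text{on }y+V_y,\qquad|c^y_{sj}|\le C_y.$$
Let $H=\frac\eta r\sum_{y\in Y_0}\sum_{j\in J_y}|f_j|$. Since $\|f_j\|_u=1$, we have $\|H\|_u\le\eta$.

By Montel's theorem, the holomorphic functions on $y+V_y$ bounded by $C_y$ split into finitely many classes of diameter at most $\eta/r$ in the supremum norm on $y+\frac12V_y$. Group the points $s\in X_\delta$ according to the classes of their coefficients $c^y_{sj}$. There are at most $r$ coefficients, so the number of groups is bounded in terms of $F,X,Y,\eta$.

If $s,s'$ lie in the same group, then $|f_s-f_{s'}|\le H$ on $Y$. Choose one point $s_k$ from each group. ∎

*Proof of Theorem 3.1.* (a) Take $u=1$ and $\eta=1/40$. We may assume that $I=\iint|F|=\int b\,d\nu$ is positive. Choose $\delta$ with $\int_{X_\delta}b\,d\nu\ge I/2$. Then some $E=E_k$ satisfies $\int_Eb\,d\nu\ge I/(2M)$.

Put $f=f_{s_k}$ and $Y'=\{|f|>20H\}$. Since $\int|f|\,d\mu=1$ and $\int20H\,d\mu\le1/2$, we have $\int_{Y'}|f|\,d\mu\ge1/2$. Fix a $\frac1{20}$-net of $M'=M'(d)$ points in the unit sphere of $\mathbb C^d$. For some $e$ in the net, the set
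$$E'=\Big\{t\in Y':\ \Big|\frac{f(t)}{|f(t)|}-e\Big|\le\frac1{20}\Big\}$$
satisfies $\int_{E'}|f|\,d\mu\ge1/(2M')$.

On $E\times E'$ we have $\big|f_s(t)-|f(t)|e\big|\le|f(t)|/10$. Hence
$$\operatorname{Re}\langle f_s(t),e\rangle\ge\tfrac9{10}|f(t)|\ge\tfrac9{11}|f_s(t)|.$$
Multiplying by $b(s)$ gives the first assertion. It also gives
$$\iint_{E\times E'}|F|\ge\frac9{10}\int_Eb\,d\nu\int_{E'}|f|\,d\mu\ge\frac{9I}{40MM'}.$$

(b) Take $u=p'$ and $\eta=1/2$. Put $\varphi_k=|f_{s_k}|^{p'-1}$, so that $\|\varphi_k\|_p=1$. For $s\in E_k$,
$$\int|f_s|\varphi_k\,d\mu\ge1-\int H\varphi_k\,d\mu\ge\tfrac12.$$
Thus $\varphi=\sum_k\varphi_k$ satisfies $\|\varphi\|_p\le M$ and $b(s)\le2\int|F(s,t)|\varphi(t)\,d\mu(t)$ on $X_\delta$. Take $L^q(\nu)$ norms and let $\delta\to0$. ∎

## 4. A ball and its exterior

We return to a tame kernel $K$ and Radon measures on $\mathbb R^N$. Compactifying the exterior of a ball lets us apply Theorem 3.1 to all of it at once.

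**Proposition 4.1.** (a) *If the test functions $f$ and $g$ vanish outside $B$ and $B^*$ respectively, then*
$$|K|\big[|f|,|g|\big]\le C(N,\Omega,\Lambda)\,\mathcal R(f,g).$$

(b) *For $1<p,q<\infty$ we have $\mathcal A+\mathcal A^*\le C\mathcal N_{p,q}(K)$.*

*Proof.* Let $X=S^{N-1}\times[0,\frac12]$ and let $Y$ be the closed unit ball of $\mathbb R^N$. The map
$$\omega((\theta,\rho),y)=\frac{\theta-\rho y}{|\theta-\rho y|}$$
is real-analytic near $X\times Y\subset\mathbb R^{N+1}\times\mathbb R^N$. By uniform continuity, we can cover $X$ and $Y$ by finitely many compact subsets $X_i$ and $Y_j$ so that each $\omega(X_i\times Y_j)$ lies in one of the sets $O$ from the definition of tameness. Then $F_{ij}=\Omega_O\circ\omega$ is real-analytic near $X_i\times Y_j$. These choices depend only on $N$ and $\Omega$.

For $B=B(x,r)$, $s\in B^*$ and $t\in B$, put
$$\hat s=\Big(\frac{s-x}{|s-x|},\frac r{|s-x|}\Big)\in X,\qquad\hat t=\frac{t-x}r\in Y.$$
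Then $\omega(\hat s,\hat t)=(s-t)/|s-t|$ and $\Lambda^{-1}\le a(s,t)/a(s,x)\le\Lambda$. Hence, if $(\hat s,\hat t)\in X_i\times Y_j$,
$$\frac1{2\Lambda}\,a(s,x)|F_{ij}(\hat s,\hat t)|\le|K(s,t)|\le\frac{3\Lambda}2\,a(s,x)|F_{ij}(\hat s,\hat t)|.\tag{4}$$

(a) Let $\hat\mu$ and $\hat\nu$ be the images of the finite measures $|f|\,d\mu$ and $a(s,x)|g(s)|\,d\nu(s)$ under $t\mapsto\hat t$ and $s\mapsto\hat s$. By (4), for some $i,j$,
$$|K|\big[|f|,|g|\big]\le C\iint_{X_i\times Y_j}|F_{ij}|\,d\hat\mu\,d\hat\nu.$$
Apply Theorem 3.1(a) to $F_{ij}$ on $X_i\times Y_j$, obtaining $E,E',e$. On $E\times E'$,
$$\operatorname{Re}\langle\Omega\circ\omega,e\rangle\ge\big(\tfrac34-\tfrac12\big)|F_{ij}|.$$
Put $\varphi(t)=|f(t)|\mathbf 1_{E'}(\hat t)$ on $B$ and $\psi(s)=|g(s)|\mathbf 1_E(\hat s)$ on $B^*$, and extend both by zero. Their supports are separated, so
$$\mathcal R(f,g)\ge\operatorname{Re}\langle K[\varphi,\psi],e\rangle\ge\frac1{4\Lambda}\iint_{E\times E'}|F_{ij}|\,d\hat\mu\,d\hat\nu\ge c\,|K|\big[|f|,|g|\big].$$

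(b) By (a), the positive kernel $\mathbf 1_{B^*}(s)|K(s,t)|\mathbf 1_B(t)$ has $L^p\to L^q$ norm at most $C\mathcal N_{p,q}(K)$.

Now let $\hat\mu$ be the image of $\mu|_B$, and let $\hat\nu$ be the image of $a(s,x)^q\,d\nu(s)$ restricted to $B^*\cap B(x,R)$. Apply the preceding bound to nonnegative functions of $\hat t$ and use the lower estimate in (4). This shows that $|F_{ij}|$ has norm at most $C\mathcal N_{p,q}(K)$ from $L^p(Y_j,\hat\mu)$ to $L^q(X_i,\hat\nu)$.

Theorem 3.1(b) then bounds the mixed norm of each $F_{ij}$. Sum over $i,j$ using the upper estimate in (4), and let $R\to\infty$. We obtain $\mathcal A\le C\mathcal N_{p,q}(K)$.

The transposed kernel $K(t,s)$ is tame, and its restricted norm from $L^{q'}(\nu)$ to $L^{p'}(\mu)$ equals $\mathcal N_{p,q}(K)$. The same argument applied to it bounds $\mathcal A^*$. ∎

## 5. Proofs of Theorem A and Proposition D

Both proofs use the grid $Q_j=h(j+[0,1)^N)$, $j\in\mathbb Z^N$. Write $f_j=f\mathbf 1_{Q_j}$ and $g_j=g\mathbf 1_{Q_j}$. Only finitely many of these are nonzero. The passage through grid truncations is in the spirit of [H, §2].

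For fixed $h$, we may assume that $f$ and $g$ vanish outside $\bigcup_jh(j+[0,\tau]^N)$ for some $\tau<1$. Indeed, restriction to this set does not increase $\mathcal R(f,g)$ or the norms of $f,g$, and the integrals to be estimated converge as $\tau\uparrow1$ by dominated convergence. Pieces belonging to different cubes then have separated supports.

*Proof of Theorem A.* Take $h=\varepsilon/(4\sqrt N)$ and write $\mathcal R=\mathcal R(f,g)$.

*Step 1: all pairs of distinct cubes.* Let $\mathcal J$ be a random set containing each index independently with probability $1/2$. Then
$$\Big|\sum_{j\ne k}K[f_j,g_k]\Big|=4\,\Big|\mathbb E\,K\Big[\sum_{j\in\mathcal J}f_j,\sum_{k\notin\mathcal J}g_k\Big]\Big|\le4\mathcal R.\tag{5}$$

*Step 2: a fixed displacement.* We claim that for $v\in\mathbb Z^N\setminus\{0\}$,
$$\sum_j\mathcal R(f_j,g_{j+v})\le2d\,\mathcal R.\tag{6}$$
Choose $l$ with $v_l\ne0$ and colour $j$ by the parity of $\lfloor j_l/|v_l|\rfloor$. Then $j$ and $j+v$ have different colours.

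Let $j$ run over one colour class. Take $|\varphi_j|\le|f_j|$, $|\psi_j|\le|g_{j+v}|$, unimodular constants $\lambda_j$, and independent random signs $\sigma_j$. The functions $\varphi=\sum\sigma_j\lambda_j\varphi_j$ and $\psi=\sum\sigma_j\psi_j$ are admissible in the definition of $\mathcal R$. Therefore
$$\Big|\sum_j\lambda_jK[\varphi_j,\psi_j]\Big|=|\mathbb E\,K[\varphi,\psi]|\le\mathcal R.$$
Choosing the $\lambda_j$ separately for each of the $d$ coordinates gives $\sum_j|K[\varphi_j,\psi_j]|\le d\,\mathcal R$. Take suprema and add the two colour classes to get (6).

*Step 3: the annulus.* If $(s,t)\in Q_{j+v}\times Q_j$, then $\big||s-t|-h|v|\big|\le h\sqrt N$. So $|v|<2\sqrt N$ implies $|s-t|<\varepsilon$, and $|v|>9\sqrt N$ implies $|s-t|>2\varepsilon$. Thus the set
$$\Sigma=\bigcup_{2\sqrt N\le|v|\le9\sqrt N}\ \bigcup_jQ_{j+v}\times Q_j$$
contains $\{\varepsilon\le|s-t|\le2\varepsilon\}$.

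If $|v|\ge2\sqrt N$ and $B$ is the ball circumscribed about $Q_j$, then $Q_{j+v}\subset B^*$. Proposition 4.1(a) and (6) therefore give
$$\iint_\Sigma|K(s,t)f(t)g(s)|\,d\mu\,d\nu\le C\mathcal R.\tag{7}$$
This bounds the second term in (1).

*Step 4: the truncation.* By the geometry in Step 3,
$$K_\varepsilon[f,g]=\sum_{j\ne k}K[f_j,g_k]-\sum_{0<|v|<2\sqrt N}\sum_jK[f_j,g_{j+v}]-\big(K\mathbf 1_{\Sigma\cap\{|s-t|\le\varepsilon\}}\big)[f,g].$$
The three terms are bounded by (5), (6) and (7). This proves (1), and hence $\|K_\varepsilon\|_{p\to q}\le C\mathcal N_{p,q}(K)$.

For separated supports, $K[f,g]=K_\varepsilon[f,g]$ when $\varepsilon$ is small. This gives $\mathcal N_{p,q}(K)\le\sup_\varepsilon\|K_\varepsilon\|_{p\to q}$.

Finally, $|mK-K_R|\le|K|\mathbf 1_{\{\varepsilon\le|s-t|\le R\}}$. This region is covered by at most $1+\log_2(R/\varepsilon)$ annuli of the kind in (1). ∎

*Proof of Proposition D.* Let $E$ be a random union of grid cubes, each included independently with probability $1/p'$. Then
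$$\frac1{pp'}\sum_{j\ne k}L[f_j,g_k]=\mathbb E\,L[f\mathbf 1_E,g\mathbf 1_{E^c}].$$
By Hölder's inequality for the expectation, the modulus of the right side is at most
$$\mathcal N_{p,p}(L)\,(p')^{-1/p}p^{-1/p'}\|f\|_p\|g\|_{p'}.$$
As $h\to0$, the sum on the left tends to $L[f,g]$ by dominated convergence, because $L$ vanishes a.e. on the diagonal. This proves the inequality.

For optimality, let $L=1$ and let $\mu=\nu$ be Lebesgue measure on $[0,1]$. Then $\|L\|_{p\to p}=1$, while Hölder's inequality gives
$$\mathcal N_{p,p}(L)\le\max_{0\le x\le1}x^{1/p'}(1-x)^{1/p}=(p')^{-1/p'}p^{-1/p}.\qquad∎$$

## 6. Proof of Theorem B

We already know that $\mathcal A+\mathcal A^*\le C\mathcal N_{p,q}(K)\le C\||K|\|_{p\to q}$. By Hölder's inequality, $L=|K|$ satisfies the hypothesis of the next lemma with $A=\mathcal A+\mathcal A^*$. The lemma therefore completes the proof.

**Lemma 6.1.** *Let $1<p<q<\infty$, and let $L\ge0$ be a Borel kernel vanishing on the diagonal. Suppose that, for all closed balls $B$ and test functions $f,g\ge0$,*
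$$L[f\mathbf 1_B,g\mathbf 1_{B^*}]+L[f\mathbf 1_{B^*},g\mathbf 1_B]\le A\|f\|_p\|g\|_{q'}.\tag{8}$$
*Then $\|L\|_{p\to q}\le C(N,p,q)A$.*

The proof combines the mass-splitting idea of Christ and Kiselev [CK] with a thin separating ring, a device from computational geometry [AH].

*Proof.* By monotone convergence we may assume that $L$ is bounded. Fix test functions $f,g\ge0$ with $\|f\|_p=\|g\|_{q'}=1$. Put
$$\lambda=f^p\mu+g^{q'}\nu,\qquad\theta=\frac1p+\frac1{q'}>1,\qquad I(S)=L[f\mathbf 1_S,g\mathbf 1_S].$$
Let $\Gamma$ be the least constant such that $I(S)\le\Gamma\lambda(S)^\theta$ for all Borel sets $S$. It is finite by Hölder's inequality, since $L$ is bounded and $f,g$ have compact support. As $\lambda(\mathbb R^N)=2$, it suffices to prove $\Gamma\le CA$.

Choose $D=D(N)$ so that every ball is covered by $D$ balls of a quarter of its radius. Put $\beta=1-1/(2D)$, and fix an integer $k\ge1$ so large that
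$$\kappa:=(1+1/k)\beta^{\theta-1}<1.$$
Fix $S$ with $m=\lambda(S)>0$. Note that $\|f\mathbf 1_S\|_p\|g\mathbf 1_S\|_{q'}\le m^\theta$. Call a ball $B$ *heavy* if $\lambda(S\cap B)>m/(2D)$.

*Case 1: there are heavy balls of arbitrarily small radius.* Since $\lambda$ has compact support, their centres accumulate at a point $x$ with $\lambda(S\cap\{x\})\ge m/(2D)$. Apply (8) to $f\mathbf 1_S$, $g\mathbf 1_S$ and $B(x,r)$, and let $r\to0$. Since $L(x,x)=0$, we get
$$I(S)\le I(S\setminus\{x\})+Am^\theta\le(\kappa\Gamma+A)m^\theta.$$

*Case 2: no sufficiently small ball is heavy.* Then there is a heavy ball $B(x,r)$ such that no ball of radius $r/2$ is heavy. Consequently $\lambda(S\cap B(x,2r))\le m/2$.

Split $\{r<|y-x|\le2r\}$ into $k$ rings of equal width. One of them, say $\{u<|y-x|\le u+r/k\}$, meets $S$ in $\lambda$-measure at most $m/k$. Put
$$S_1=S\cap B(x,u+r/k),\qquad S_2=S\setminus B(x,u).$$
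Both sets have $\lambda$-measure at most $\beta m$, and their measures add up to at most $(1+1/k)m$. Hence
$$I(S_1)+I(S_2)\le\Gamma(\beta m)^{\theta-1}(1+1/k)m=\kappa\Gamma m^\theta.$$

A pair in $S\times S$ lying in neither $S_1\times S_1$ nor $S_2\times S_2$ has one point in $B(x,u)$ and the other outside $B(x,u+r/k)$. Cover $B(x,u)$ by at most $C_Nk^N$ balls $B_l$ of radius $r/(2k)$, centred in $B(x,u)$. Each $B_l^*$ contains the complement of $B(x,u+r/k)$. By (8), these pairs contribute at most $C_Nk^NAm^\theta$ to $I(S)$.

In both cases $I(S)\le(\kappa\Gamma+C_Nk^NA)\lambda(S)^\theta$. Therefore $\Gamma\le C_Nk^NA/(1-\kappa)$. ∎

## 7. Proof of Theorem C

**(a)** Put $\delta_0=1$ and choose $\delta_n>0$ with $2n\delta_n<\delta_{n-1}/2$. The intervals $I_n=(\delta_n/2,2n\delta_n)$, $n\ge1$, are disjoint subsets of $(0,1)$. Choose real $\varphi_n\in C_c^\infty(I_n)$ with
$$\varphi_n(n\delta_n)=0,\qquad\varphi_n((n+k)\delta_n)=1/k\quad\text{for integers }0<|k|<n.$$
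Choose $c_n>0$ with $c_n\|\varphi_n\|_{C^n}\le2^{-n}$. Then $\varphi=\sum c_n\varphi_n$ is smooth and supported in $[0,1]$.

Fix $\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)=1$. Define
$$k_0(x)=\operatorname{sgn}(x_1)|x_1|^{-\alpha}\varphi(x_2/x_1)\prod_{l=3}^N\chi(x_l/x_1),$$
with $k_0=0$ on $\{x_1=0\}$. This function is odd and homogeneous of degree $-\alpha$. It vanishes near every nonzero point of $\{x_1=0\}$, so it is smooth away from $0$. Let $\Omega_0$ be its restriction to the sphere, so that $K(s,t)=k_0(s-t)$.

For $1\le i,j\le n$, put
$$t_{n,j}=\Big(0,\ 10n+\frac{j\delta_n}n,\ 0,\dots,0\Big),\qquad s_{n,i}=\Big(\frac1n,\ 10n+\frac{(n+i)\delta_n}n,\ 0,\dots,0\Big).$$
Let $\mu$ give mass $(n^\alpha c_n)^{-1}$ to each $t_{n,j}$, and let $\nu$ give the same mass to each $s_{n,i}$. These are Radon measures with disjoint supports.

If $n\ne n'$, then $x=s_{n,i}-t_{n',j}$ has $|x_2/x_1|\ge9$, so $k_0(x)=0$. Within one block,
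$$s_{n,i}-t_{n,j}=\tfrac1n\big(1,(n+i-j)\delta_n,0,\dots,0\big).$$
So $K(s_{n,i},t_{n,j})=n^\alpha c_n/(i-j)$ for $i\ne j$, and it is $0$ for $i=j$. Up to isometries, the operator is the $\ell^p$-direct sum of the matrices $(\mathbf 1_{i\ne j}/(i-j))_{i,j\le n}$. It is bounded by M. Riesz's theorem on the discrete Hilbert transform.

Let $\varepsilon_n=n^{-1}(1+n^2\delta_n^2)^{1/2}$, so that $\varepsilon_n\to0$. Then $|s_{n,i}-t_{n,j}|>\varepsilon_n$ exactly when $i>j$. Testing on the indicators of the $n$-th block gives
$$\|K_{\varepsilon_n}\|_{p\to p}\ge\frac1n\sum_{1\le j<i\le n}\frac1{i-j}\ge\log n-1.$$

If $N\ge3$, both measures live on $\{x_3=0\}$. The Riesz kernel $x_3/|x|^{\alpha+1}$ then contributes nothing, which proves the last assertion.

**(b)** Let $\mu$ be the standard probability measure on the middle-thirds Cantor set $\mathcal C$, and let $\gamma=\log2/\log3$. We have $\mu(B(y,r))\le Cr^\gamma$ for all $y,r$, and $\mu(B(y,r))\ge cr^\gamma$ for $y\in\mathcal C$ and $r\le1$. Summing over dyadic rings gives
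$$\int_{|z-t|\ge\rho}|z-t|^{-b}\,d\mu(t)\le C\rho^{\gamma-b},\qquad b=1,2.\tag{9}$$

Let $I$ be an interval of the Cantor construction, of length $\ell$, so that $\mu(I)=\ell^\gamma$. Consider $h(z)=\int(z-t)^{-1}d\mu(t)$ on the middle gap of $I$. Suppose $z$ is at distance $\rho$ from the nearer endpoint of the gap. The part of $\mathcal C$ on that side of $z$ contributes at least $c\rho^{\gamma-1}$ in modulus. By (9), the other side contributes at most $C\ell^{\gamma-1}$.

Thus $h$ tends to $+\infty$ and $-\infty$ at the two ends of the gap, so it has a zero $z_I$. The same estimates give $\operatorname{dist}(z_I,\mathcal C)\ge c\ell$. Put $u_I(t)=1/(z_I-t)$. Integration over $I$ and (9) give
$$\mu(I)\ell^{-2}\le\|u_I\|^2_{L^2(\mu)}\le C\mu(I)\ell^{-2}.$$
Define $\nu=\sum_I\|u_I\|_{L^2(\mu)}^{-2}\,\delta_{z_I}$. Its total mass is at most $\sum_{k\ge0}(4/9)^k$.

For $I\ne J$ we have $u_Iu_J=(u_I-u_J)/(z_J-z_I)$. Each $u_I$ has $\mu$-integral zero, so the $u_I$ are orthogonal in $L^2(\mu)$. Bessel's inequality gives
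$$\int\Big|\int\frac{f(t)}{s-t}\,d\mu(t)\Big|^2d\nu(s)\le\|f\|_{L^2(\mu)}^2.$$
Hence $\mathcal N_{2,2}(K)\le1$.

For $I\ne[0,1]$, the set $\{t\in\mathcal C:\ell<|z_I-t|\le3\ell\}$ is exactly the part of $\mathcal C$ in the sibling of $I$. It has measure $\mu(I)$ and lies on one side of $z_I$. Therefore
$$2T^\sharp\mathbf 1(z_I)\ge|T_\ell\mathbf 1(z_I)-T_{3\ell}\mathbf 1(z_I)|\ge\frac{\mu(I)}{3\ell}.$$
It follows that $\int(T^\sharp\mathbf 1)^2d\nu\ge c\sum_{I\ne[0,1]}\mu(I)=\infty$. ∎
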